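\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Weighted and self-normalized free sums]
{The Exact Order of Approximation in the Free CLT:
Weighted and Self-Normalized Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the distance from a free convolution of arbitrary probability
measures to the semicircle law, up to absolute constants and a quadratic
term which cannot be omitted. The order is the same in the Kolmogorov
metric and in total variation. We deduce that typical weighted sums of
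free random variables with four moments converge at the rate $1/n$, as
in the classical theorem of Klartag and Sodin, and that self-normalized
free sums satisfy the Berry--Esseen inequality.
\end{abstract}

\maketitle

\section{Introduction}

Free convolution describes the distribution of a sum of free random
variables. It was introduced by Voiculescu~\cite{Vo86} and extended to
all probability measures on the line by Bercovici and
Voiculescu~\cite{BV93}. The limit in the corresponding Central Limit
Theorem (CLT) is the semicircle law~\cite{Vo85}. Convergence to this law
is stronger than in the classical case, since the densities converge as
well, see \cite{BV95}, \cite{Wa10}, \cite{BHWZ}.

For identically distributed summands the rate $n^{-1/2}$ was obtained
by Kargin~\cite{Ka07} and by Chistyakov and G\"otze~\cite{CG08}. In
\cite{CG13} the latter authors proved Edgeworth expansions, and for
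bounded summands they found the asymptotics of the distance in total
variation. Summands with different distributions turned out to be
harder. The bound in \cite{CG08} is the square root of the third Lyapunov
fraction. After the work in \cite{MS23}, \cite{Ne24a} and \cite{Ne25},
the square root was recently removed by Maejima and Sakuma~\cite{MS26}.

This leaves two questions, both first studied by Neufeld. The first
concerns sums $\theta_1X_1+\dots+\theta_nX_n$ with weights chosen at
random from the unit sphere. For independent summands Klartag and
Sodin~\cite{KS12} showed that the rate improves to $1/n$. For free
identically distributed summands, Neufeld~\cite{Ne24a} obtained the
order $n^{-1/2}$ in the Kolmogorov metric and the order $1/n$ only in a
weaker pseudometric. A Berry--Esseen inequality cannot close this gap,
because the third Lyapunov fraction is never less than $n^{-1/2}$.
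The second question concerns self-normalized sums, which in classical
probability obey the Berry--Esseen inequality
\cite{BG96}, \cite{BBG96}. The rates in \cite{Ne24b} for free
identically distributed variables are $n^{-1/2}$ up to a logarithmic
factor in the bounded case and $n^{-1/4}$ in the unbounded case. To our
knowledge the optimal rate has remained open in both problems.

In this paper we settle both problems. The main step is a two-sided
estimate for the error in the free CLT which requires neither moments
nor identical distributions. Its upper bound holds in total variation
and keeps the cancellation between the third moments of the summands.

The method comes from \cite{CG13}. There the subordination function is
kept away from zero, its functional equation is treated as a perturbed
quadratic equation, and the Stieltjes--Perron formula is applied on an
interval which stops short of the edges. The edges are then recovered
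from the total mass. We carry this out for $n$ different subordination
functions at once. We do not truncate the summands, since truncation
gives no control in total variation. Their large values are handled
instead by the integrability of the Poisson kernel. For self-normalized
sums we add an operator inequality which places the normalizing factor
between two sums of free variables.

Section~2 states the results and compares them with the classical ones.
Section~3 collects auxiliary facts. In Section~4 we prove an Edgeworth
expansion for non-identically distributed summands, and in Section~5 the
two-sided estimate. Section~6 treats weighted sums and Section~7
self-normalized sums.

\section{Results}

Let $\mathcal M$ be the set of Borel probability measures on $\R$, and
let $\boxplus$ denote free additive convolution. Free random variables
are self-adjoint operators affiliated with a von Neumann algebra with a
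faithful normal tracial state $\tau$. The semicircle law $\mu_w$ has the
density $p_w(x):=\frac1{2\pi}\sqrt{(4-x^2)_+}$ and the distribution
function $w(x)$. We write $\|\kappa\|:=|\kappa|(\R)$ for the total
variation of a signed measure, and
\[
\Delta(\kappa',\kappa''):=\sup_{x\in\R}
|\kappa'((-\infty,x))-\kappa''((-\infty,x))|\le\|\kappa'-\kappa''\|
\]
for the Kolmogorov distance. The letter $c$ stands for positive absolute
constants which may change from place to place. The constants implied by
$O(\cdot)$ are absolute too, except in statements about $n\to\infty$ for
a fixed distribution.

We first recall the classical situation. Let
$\mu_1,\dots,\mu_n\in\mathcal M$ have variances $\sigma_k^2$, and assume
that
\begin{equation}\label{norm}
\int u\,\mu_k(du)=0,\quad k=1,\dots,n,\qquad
\sigma_1^2+\dots+\sigma_n^2=1.
\end{equation}
Put $L_q:=\sum_k\int|u|^q\,\mu_k(du)$ and
\begin{equation}\label{Dstar}
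D^*:=\Big|\sum_{k=1}^n\int_{|u|\le1}u^3\,\mu_k(du)\Big|
+\sum_{k=1}^n\int\min\{u^2,u^4\}\,\mu_k(du).
\end{equation}
Hall and Barbour~\cite{HB84} proved that
$D^*\le c(\Delta+\sum_k\sigma_k^4)$, where $\Delta$ is the Kolmogorov
distance from the classical convolution of the $\mu_k$ to the normal
law. There is no matching upper bound. For normalized symmetric
Bernoulli variables $D^*=1/n$, whereas $\Delta$ is of order $n^{-1/2}$.
The random weights of Klartag and Sodin serve in part to destroy such
lattice effects.

We now turn to free summands and drop the assumption (\ref{norm}). Let
$a\in\R$ and $\mu_1,\dots,\mu_n\in\mathcal M$ be arbitrary, and let
\[
\mu:=\delta_a\boxplus\mu_1\boxplus\dots\boxplus\mu_n ,
\]
where $\delta_a$ is the Dirac measure at $a$. With
$\psi(u):=\max\{-1,\min\{u,1\}\}$ define
\[
a_{jk}:=\int\psi^j\,d\mu_k,\qquad A_1:=a+\sum_{k=1}^na_{1k},\qquad
A_j:=\sum_{k=1}^na_{jk},\quad j=2,3,4,
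\]
and
\begin{equation}\label{Drho}
D:=|A_1|+|A_2-1|+|A_3|+A_4,\qquad
s_k:=|a_{1k}|+a_{2k},\qquad\rho:=\sum_{k=1}^ns_k^2 .
\end{equation}

\begin{theorem}\label{th1}
For all $a\in\R$ and $\mu_1,\dots,\mu_n\in\mathcal M$,
\begin{equation}\label{main}
\|\mu-\mu_w\|\le c\,(D+\rho)\qquad\text{and}\qquad
\min\{1,D\}\le c\,\big(\Delta(\mu,\mu_w)+\rho\big).
\end{equation}
\end{theorem}

Thus $\Delta(\mu,\mu_w)+\rho$, $\|\mu-\mu_w\|+\rho$ and
$\min\{1,D\}+\rho$ agree up to absolute constant factors.

\begin{remark}
The term $\rho$ is needed in both inequalities. If half of the $\mu_k$
equal $\delta_{1/\sqrt n}$, the other half equal $\delta_{-1/\sqrt n}$
and $a=0$, then $D=1/n$ and $\mu=\delta_0$. If the $\mu_k$ are
semicircular, satisfy (\ref{norm}) and $a=0$, then $\mu=\mu_w$ and
$D>0$.
\end{remark}

\begin{corollary}\label{co1}
Assume $(\ref{norm})$ and let $a=0$. Then
\begin{equation}\label{hb}
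\|\mu-\mu_w\|\le c\,D^*\qquad\text{and}\qquad
D^*\le c\Big(\Delta(\mu,\mu_w)+\sum_{k=1}^n\sigma_k^4\Big).
\end{equation}
In particular, if $L_q<\infty$, then
\begin{equation}\label{be}
\|\mu-\mu_w\|\le c
\begin{cases}
L_q&\text{if}\quad 2\le q\le3,\\
\big|\sum_k\int u^3\,\mu_k(du)\big|+L_q&\text{if}\quad 3\le q\le4 .
\end{cases}
\end{equation}
\end{corollary}

The bound $\Delta(\mu,\mu_w)\le cL_3$ contained in (\ref{be}) is the
theorem of Maejima and Sakuma~\cite{MS26}. The corollary strengthens it
to total variation and replaces $L_3$ by a quantity which also gives a
lower bound.

The upper bound in Theorem~\ref{th1} comes from an expansion. For
$j\ge1$ let $\varsigma_j$ be the image of the signed measure
$\pi^{-1}\cos(j\varphi)\,d\varphi$ on $(0,\pi)$ under the map
$x=2\cos\varphi$. Then $\varsigma_j(\R)=0$, $\|\varsigma_j\|=2/\pi$, and
\begin{equation}\label{vs}
\varsigma_j((2\cos\varphi,\infty))=\frac{\sin j\varphi}{j\pi}.
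\end{equation}
For $j=1,2,3$ the right-hand side equals $p_w(x)$, $\frac x2p_w(x)$ and
$\frac13(x^2-1)p_w(x)$, respectively. Put
\begin{align*}
\alpha_1&:=A_1,&\alpha_2&:=A_2-1-\sum_ka_{1k}^2,\\
\alpha_3&:=A_3-3\sum_ka_{1k}a_{2k},&\alpha_4&:=A_4-2\sum_ka_{2k}^2,
\end{align*}
and
\[
b_k:=\int|\psi|^5\,d\mu_k,\qquad
\ell:=\sum_{k=1}^n\big(b_k+|a_{1k}|^{5/2}\big).
\]
It is immediate from the definitions that
\begin{equation}\label{triv}
\sum_{j=1}^4|\alpha_j|\le D+2\rho\qquad\text{and}\qquad
\ell\le A_4+\rho .
\end{equation}

\begin{theorem}\label{th2}
For all $a\in\R$ and $\mu_1,\dots,\mu_n\in\mathcal M$,
\[
\Big\|\mu-\mu_w-\sum_{j=1}^4\alpha_j\varsigma_j\Big\|
\le c\,\big(\ell+(D+\rho)^{3/2}\big).
\]
\end{theorem}

For bounded identically distributed summands the terms with
$\varsigma_3$ and $\varsigma_4$ are those found in \cite{CG13}.

Next we consider weighted sums. Let $X_1,\dots,X_n$ be free, with mean
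zero and variance one. For $\theta$ in the unit sphere of $\R^n$ let
$\mu_\theta$ be the distribution of $\theta_1X_1+\dots+\theta_nX_n$. The
symbols $\mathbb P$ and $\E$ refer to the uniform distribution of
$\theta$ on the sphere.

\begin{theorem}\label{th3}
Assume that $\bar m_4:=\frac1n\sum_k\tau(X_k^4)<\infty$. Then, for
$0<\varepsilon<1$,
\[
\mathbb P\Big\{\|\mu_\theta-\mu_w\|>
c\,\frac{\bar m_4}n\log^2\frac2\varepsilon\Big\}\le\varepsilon .
\]
\end{theorem}

This is the free counterpart of the theorem in \cite{KS12}, with total
variation in place of the Kolmogorov distance. The next result shows
that both the rate and the moment assumption are sharp.

\begin{theorem}\label{th4}
Let the $X_k$ have a common distribution $\nu$ with mean zero and
variance one. Put $m_j:=\int u^j\,\nu(du)$ and
$\lambda_n:=\int\min\{u^2,u^4/n\}\,\nu(du)$. Then
\begin{equation}\label{mean}
\E\,\|\mu_\theta-\mu_w\|\le c\,\lambda_n\qquad\text{and}\qquad
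\lambda_n\le c\,\Big(\E\,\Delta(\mu_\theta,\mu_w)+\frac1n\Big).
\end{equation}
Hence $\E\,\Delta(\mu_\theta,\mu_w)=O(1/n)$ if and only if $m_4<\infty$.
In that case, as $n\to\infty$,
\begin{align*}
n\,\Delta(\mu_\theta,\mu_w)&\to\frac1\pi\max_{0\le\varphi\le\pi}
\Big|\frac{\sqrt{15}}3m_3\zeta\sin3\varphi
+\frac34(m_4-2)\sin4\varphi\Big|,\\
n\,\|\mu_\theta-\mu_w\|&\to\frac1\pi\int_0^\pi
\big|\sqrt{15}\,m_3\zeta\cos3\varphi+3(m_4-2)\cos4\varphi\big|\,d\varphi
\end{align*}
in distribution, where $\zeta$ is a standard normal random variable.
\end{theorem}

Finally we consider self-normalized sums. For free $X_1,\dots,X_n$ with
arbitrary distributions $\mu_1,\dots,\mu_n$ put
\[
Y:=\sum_{k=1}^nX_k,\qquad V:=\Big(\sum_{k=1}^nX_k^2\Big)^{1/2},\qquad
T:=V^{-1/2}\,Y\,V^{-1/2}.
\]
The inverse is taken on the support of $V$ and is zero on its kernel.
Let $\mu_T$ be the distribution of $T$, and define $A_j$, $D$ and $\rho$
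with $a=0$.

\begin{theorem}\label{th5}
For all $x\in\R$,
\begin{equation}\label{self}
\mu_T((-\infty,x))=w(x)+\Big(\frac{A_3}6(x^2+2)-A_1\Big)p_w(x)
+O\big(A_4+\rho+D^{3/2}\big).
\end{equation}
In particular, $\Delta(\mu_T,\mu_w)\le c\,(D+\rho)$.
\end{theorem}

The operator $T$ does not change when all $X_k$ are multiplied by the
same positive number. The theorem may therefore be applied at any scale.

\begin{corollary}\label{co2}
{\rm(i)} Under $(\ref{norm})$ we have
$\Delta(\mu_T,\mu_w)\le cD^*\le cL_3$, and both bounds in $(\ref{be})$
hold for $\Delta(\mu_T,\mu_w)$.

{\rm(ii)} If the $X_k$ have a common distribution with mean zero,
variance one and a finite third absolute moment, then, uniformly in $x$,
\[
\mu_T((-\infty,x))=w(x)+\frac{m_3}{6\sqrt n}(x^2+2)p_w(x)+o(n^{-1/2}).
\]
Hence $\sqrt n\,\Delta(\mu_T,\mu_w)\to\sqrt2\,|m_3|/(3\pi)$.

{\rm(iii)} If the $X_k$ have a common distribution $\nu\ne\delta_0$ with
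mean zero, and $\int_{|u|\le t}u^2\,\nu(du)$ is slowly varying as
$t\to\infty$, then $\Delta(\mu_T,\mu_w)\to0$.
\end{corollary}

Part (i) is the free analogue of the bounds in \cite{BG96} and
\cite{BBG96}. Part (ii) corresponds to Hall's expansion~\cite{Ha87} and
needs no smoothness condition. Part (iii) allows infinite variance and
corresponds to the sufficiency half of the theorem of Gin\'e, G\"otze
and Mason~\cite{GGM97}. We do not prove its converse.

\section{Auxiliary results}

Let $\C^+$ be the open upper half-plane. For $\nu\in\mathcal M$ put
\[
G_\nu(z):=\int\frac{\nu(du)}{z-u},\qquad F_\nu(z):=\frac1{G_\nu(z)},
\qquad z\in\C^+ .
\]
Denote by $\mathcal F$ the class of analytic maps $f:\C^+\to\C^+$ with
$f(iy)/(iy)\to1$ as $y\to\infty$. It consists of the functions $F_\nu$,
and its members satisfy $\Im f(z)\ge\Im z$. We use the subordination
theorem in the following form, see \cite{BB07} and
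\cite[Corollary~2.2]{CG11}.

\begin{proposition}\label{sub}
Let $\mu'=\mu_1\boxplus\dots\boxplus\mu_n$. There are
$Z_1,\dots,Z_n\in\mathcal F$ such that, for $z\in\C^+$ and all $k$,
\[
F_{\mu_k}(Z_k(z))=F_{\mu'}(z),\qquad
Z_1(z)+\dots+Z_n(z)=z+(n-1)F_{\mu'}(z).
\]
\end{proposition}

From now on $F:=F_\mu$ and $G:=G_\mu$, where $\mu=\delta_a\boxplus\mu'$,
and we write $Z_k(z)$ for $Z_k(z-a)$. These functions are again in
$\mathcal F$. Let
\[
g_k(\omega):=\omega G_{\mu_k}(\omega)-1=\int\frac u{\omega-u}\,\mu_k(du).
\]
Since $G_{\mu_k}(Z_k)=1/F$ and $\sum_k(Z_k-F)=z-a-F$, we have on $\C^+$
\begin{equation}\label{system}
Z_k-F=F\,g_k(Z_k),\qquad\frac zF-1=\frac aF+\sum_{k=1}^ng_k(Z_k).
\end{equation}
Relations of this kind are also the starting point in \cite{CG08} and
\cite{Ne25}. We expand $g_k$ as
\begin{equation}\label{gk}
g_k(\omega)=\sum_{j=1}^4\frac{a_{jk}}{\omega^j}+R_k(\omega),\qquad
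R_k(\omega):=\int K(\omega,u)\,\mu_k(du),
\end{equation}
where
\[
K(\omega,u):=\frac u{\omega-u}-\sum_{j=1}^4\frac{\psi(u)^j}{\omega^j}.
\]
Put $R:=\sum_kR_k$ and $\eta(\omega):=\Im\omega/|\omega|$.

\begin{lemma}\label{kernel}
For $\omega\in\C^+$ with $|\omega|\ge1/2$,
\begin{equation}\label{Rk}
|R_k(\omega)|\le\frac{c\,b_k}{\eta(\omega)},\qquad
|\omega R_k'(\omega)|\le\frac{c\,b_k}{\eta(\omega)^2}.
\end{equation}
Moreover,
\begin{equation}\label{poisson}
\int_0^\pi|\Re R_k(e^{i\varphi})|\,d\varphi\le c\,b_k .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove the same bounds for $K(\cdot,u)$, with
$|\psi(u)|^5$ in place of $b_k$. For real $u$ we have
$|\omega-u|\ge\eta(\omega)\max\{|\omega|,|u|\}$. If $|u|\le1$, then
\[
K=\frac{u^5}{\omega^4(\omega-u)},\qquad
\omega\,\partial_\omega K=-\Big(4+\frac\omega{\omega-u}\Big)K,
\]
which gives the first two bounds. If $|u|>1$, they follow from
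$|u/(\omega-u)|\le1/\eta(\omega)$ and
$|\omega u/(\omega-u)^2|\le1/\eta(\omega)^2$.

For $|u|\le1/2$ we have $|K(e^{i\varphi},u)|\le2|u|^5$. For $|u|>1/2$ we
use
\[
2\,\Re\frac u{e^{i\varphi}-u}=\frac{1-u^2}{|e^{i\varphi}-u|^2}-1 .
\]
The fraction on the right is a Poisson kernel up to sign, and the
integral of its modulus over $(0,\pi)$ is at most $\pi$. This proves
(\ref{poisson}).
\end{proof}

The remaining two lemmas are needed only in Section~7. The operators
affiliated with a finite von Neumann algebra form an ordered
$*$-algebra, see \cite{BV93}. For a self-adjoint element $B$ of this
algebra put $n_+(B):=\tau(1_{(0,\infty)}(B))$. The first lemma is a
standard form of Sylvester's law of inertia.

\begin{lemma}\label{inertia}
Let $B,B',C$ be self-adjoint. If $B\le B'$, then $n_+(B)\le n_+(B')$.
Furthermore $n_+(CBC)\le n_+(B)$.
\end{lemma}

\begin{proof}
Let $p:=1_{(0,\infty)}(B)\wedge1_{(-\infty,0]}(B')$. Then
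$0\le pBp\le pB'p\le0$, which forces $p=0$. Hence
$n_+(B)+1-n_+(B')\le1$. For the second claim, note that
$CBC\le CB_+C$, where $B_+$ is the positive part of $B$. The support of
$CB_+C$ has trace at most $n_+(B)$.
\end{proof}

The next proof uses the decomposition behind Voiculescu's norm estimate
for free sums~\cite{Vo86} and the free Rosenthal
inequalities~\cite{JPX07}. We need the result as an inequality between
operators.

\begin{lemma}\label{square}
Let $W_1,\dots,W_n$ be free, bounded and self-adjoint, with
$\tau(W_k)=0$. Then
\[
\Big(\sum_{k=1}^nW_k\Big)^2\le4\sum_{k=1}^nW_k^2
+12\sum_{k=1}^n\tau(W_k^2).
\]
\end{lemma}

\begin{proof}
Let the $W_k$ act by left multiplication on the $L^2$-space of the
algebra they generate. This space is spanned by $1$ and by the
alternating products of centered polynomials in the individual $W_k$.
Let $l_k$ be the projection onto the closed span of those products whose
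first factor is a polynomial in $W_k$. By freeness the $l_k$ are mutually
orthogonal, and $C_k:=W_k(1-l_k)$ satisfies $C_k=l_kC_k$ and
$\|C_k\|^2\le\tau(W_k^2)$. Consequently
\[
W_k=C_k+C_k^*+l_kW_kl_k,\qquad
\Big\|\sum_kC_k\Big\|^2\le v:=\sum_k\tau(W_k^2).
\]
Since $W_kl_k=W_k-C_k$, every unit vector $\xi$ satisfies
\[
\Big\|\sum_kW_k\xi\Big\|^2\le8v+2\sum_k\|W_k\xi-C_k\xi\|^2
\le12v+4\sum_k\|W_k\xi\|^2 .\qedhere
\]
\end{proof}

\section{Edgeworth expansion for non-identically distributed summands}

In this section we prove Theorem~\ref{th2}.

\subsection{The small parameter and the domain}
Put $h:=(\ell+(D+\rho)^{3/2})^{1/3}$. Then $h>0$, because $A_4=0$ implies
$A_2=0$. We have
\begin{equation}\label{h}
D+\rho\le h^2,\qquad\ell\le h^3,\qquad s_k\le h,
\end{equation}
and we must bound the total variation of
\[
\lambda:=\mu-\mu_w-\sum_{j=1}^4\alpha_j\varsigma_j
\]
by $ch^3$. Let $M\ge1$ be an absolute constant, to be fixed in
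Subsection~4.3. Until then no constant depends on $M$. By (\ref{triv}),
$\|\lambda\|\le2+2h^2$, so we may assume that $Mh\le1/2$.

Let $S=S(z):=F_{\mu_w}(z)$. Then $S+1/S=z$, $\Im S>0$ and $|S|\ge1$.
Write $\eta:=\eta(S(z))$ and
\[
I:=\{x\in(-2,2):\sqrt{1-x^2/4}>Mh\},\qquad
\Omega:=\{z\in\C^+:\Re z\in I\}.
\]
If $S=te^{i\varphi}$, then $\Re z=(t+1/t)\cos\varphi$, and so
$|\cos\varphi|\le|\Re z|/2$. Therefore
\begin{equation}\label{eta}
Mh<\eta\le1,\qquad z\in\Omega .
\end{equation}
Consider the disc $B(z):=\{\omega:|\omega-S|\le\frac12\Im S\}$. Its
points satisfy
\begin{equation}\label{disc}
\tfrac12|S|\le|\omega|\le\tfrac32|S|,\qquad
\Im\omega\ge\tfrac12\eta|S|,\qquad\eta(\omega)\ge\eta/3 .
\end{equation}
In particular, Lemma~\ref{kernel} applies on $B(z)$. We call a point
$z\in\Omega$ \emph{admissible} if $F(z),Z_1(z),\dots,Z_n(z)$ all lie in
$B(z)$.

\subsection{The functional equation for $F(z)$}
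Let $z$ be admissible. Put $t_k:=(b_k+|a_{1k}|^{5/2})^{1/5}$. By
Lyapunov's inequality and (\ref{h}),
\begin{equation}\label{tk}
s_k\le2t_k^2,\qquad|a_{3k}|+a_{4k}\le2t_k^3,\qquad
\sum_kt_k^5\le h^3,\qquad t_k^3\le h^{9/5}\le h .
\end{equation}
Split $g_k=P_k+Q_k$, where
$P_k(\omega):=a_{1k}/\omega+a_{2k}/\omega^2$, and set
\[
d_k:=s_k+b_k/\eta,\qquad q_k:=t_k^3+b_k/\eta^2 .
\]
Note that $|a_{3k}|\le a_{2k}$ and $a_{4k}\le a_{2k}$. By (\ref{gk}),
(\ref{Rk}) and (\ref{disc}), we have on $B(z)$
\begin{equation}\label{PQ}
|g_k|\le cd_k,\qquad|\omega P_k'|+|\omega^2P_k''|\le cs_k,\qquad
|Q_k|+|\omega Q_k'|\le cq_k .
\end{equation}
By (\ref{h}) and (\ref{eta}), $d_k\le h+h^2\le2h$. Let $e_k:=g_k(Z_k)$.
Then (\ref{system}) gives
\begin{equation}\label{ek}
Z_k-F=Fe_k,\qquad|e_k|\le cd_k\le ch .
\end{equation}
The segment joining $F$ and $Z_k$ lies in $B(z)$. Taylor's formula and
(\ref{PQ}) yield
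\begin{align*}
g_k(Z_k)&=g_k(F)+e_kFP_k'(F)+O\big(s_k|e_k|^2+q_k|e_k|\big),\\
e_k&=P_k(F)+O\big(s_k|e_k|+q_k\big).
\end{align*}
Inserting the second relation into the first, we obtain
\begin{equation}\label{gZ}
g_k(Z_k)=g_k(F)-\frac{a_{1k}^2}{F^2}-\frac{3a_{1k}a_{2k}}{F^3}
-\frac{2a_{2k}^2}{F^4}+O\big(d_k^3+d_kq_k\big).
\end{equation}
The remainders are summed by means of (\ref{h}), (\ref{eta}) and
(\ref{tk}):
\begin{align*}
\sum_kd_k^3&\le2h\,\big(2\rho+2\ell^2/\eta^2\big)\le8h^3,\\
\sum_kd_kq_k&=\sum_ks_kt_k^3+\sum_k\frac{b_kt_k^3}\eta
+\sum_k\frac{d_kb_k}{\eta^2}\le3h^3+\frac{2h^4}{\eta^2}.
\end{align*}
Define
\[
r(\omega):=\sum_{j=1}^4\frac{\alpha_j}{\omega^j}+R(\omega).
\]
By (\ref{gk}) and (\ref{gZ}), the second equation in (\ref{system})
becomes
\begin{equation}\label{quad}
F^2-zF+1=-F^2\big(r(F)+\varepsilon_1\big),\qquad
|\varepsilon_1|\le c\Big(h^3+\frac{h^4}{\eta^2}\Big)\le ch^2 .
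\end{equation}
From (\ref{triv}) and (\ref{Rk}) we also get, for $\omega\in B(z)$,
\begin{equation}\label{r}
|r(\omega)|\le c\Big(h^2+\frac{h^3}\eta\Big)\le ch^2,\qquad
|\omega r'(\omega)|\le c\Big(h^2+\frac{h^3}{\eta^2}\Big)
\le\frac{ch^2}\eta .
\end{equation}

\subsection{The root of the functional equation}
The left-hand side of (\ref{quad}) equals $(F-S)(F-1/S)$. Since $1/S$
lies in the lower half-plane, $|F-1/S|\ge\Im F\ge\eta|S|/2$. Hence
(\ref{ek}), (\ref{quad}) and (\ref{r}) show that, at an admissible point,
\begin{equation}\label{FS}
|F-S|\le\frac{c|S|h^2}\eta\le\frac c{M^2}\,\Im S,\qquad
|Z_k-F|\le c|S|h\le\frac cM\,\Im S .
\end{equation}
Fix $M$ so that both right-hand sides are at most $\frac18\Im S$. Then,
at an admissible point, $F$ and all $Z_k$ lie within $\frac14\Im S$ of
$S$. It follows that the set of admissible points is open.

This set is also closed in $\Omega$, by continuity. It contains $iy$ for
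large $y$, because $S$, $F$ and the $Z_k$ belong to $\mathcal F$. As
$\Omega$ is connected, \emph{every point of $\Omega$ is admissible}.
Continuity arguments of this type are familiar from local laws for
random matrices, see \cite{ESY09}.

\subsection{Estimate of $G(z)-G_{\mu_w}(z)$}
Let $z\in\Omega$. Equation (\ref{quad}) can be written as
\[
G-\frac1S=\frac{r(F)+\varepsilon_1}{S-G}.
\]
Both $|S-G|$ and $|S-1/S|$ are at least $\Im S\ge\eta$. Therefore
$|G-1/S|\le ch^2/\eta$. By (\ref{r}) and (\ref{FS}),
$|r(F)-r(S)|\le ch^4/\eta^2$. We conclude that
\begin{align}
\Big|G-\frac1S-\frac{r(S)}{S-1/S}\Big|
&\le\frac{|r(F)-r(S)|+|\varepsilon_1|}\eta
+\frac{|r(S)|\,|G-1/S|}{\eta^2}\notag\\
&\le c\Big(\frac{h^3}\eta+\frac{h^4}{\eta^3}\Big).\label{G}
\end{align}

\subsection{Application of the Stieltjes--Perron inversion formula}
By (\ref{disc}), $|G|\le2$ on $\Omega$. So the restriction of $\mu$ to
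$I$ has a density $p$, and
$p(x)=-\pi^{-1}\lim_{y\downarrow0}\Im G(x+iy)$ for almost every $x\in I$.
If $x=2\cos\varphi\in I$ and $y\downarrow0$, then $S\to e^{i\varphi}$ and
$\eta\to\sin\varphi$. Thus (\ref{G}) gives, almost everywhere on $I$,
\[
\Big|p(x)-p_w(x)-\frac{\Re\,r(e^{i\varphi})}{2\pi\sin\varphi}\Big|
\le c\Big(\frac{h^3}{\sin\varphi}+\frac{h^4}{\sin^3\varphi}\Big).
\]
Here $\Re\,r(e^{i\varphi})=\sum_j\alpha_j\cos j\varphi+\Re R(e^{i\varphi})$
and $|dx|=2\sin\varphi\,d\varphi$. Integrating and using
(\ref{poisson}), we obtain
\begin{equation}\label{bulk}
|\lambda|(I)\le\frac1\pi\int_0^\pi|\Re R(e^{i\varphi})|\,d\varphi
+c\int_{\sin\varphi>Mh}\Big(h^3+\frac{h^4}{\sin^2\varphi}\Big)d\varphi
\le ch^3 .
\end{equation}

\subsection{Completion of the proof of Theorem~\ref{th2}}
Let $J:=\R\setminus I$. The set of $\varphi\in(0,\pi)$ with
$\sin\varphi\le Mh$ has length at most $ch$, and $\mu_w$ is the image of
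$\frac2\pi\sin^2\varphi\,d\varphi$. Hence
\[
\mu_w(J)\le ch^3,\qquad\sum_j|\alpha_j|\,|\varsigma_j|(J)\le ch^3 .
\]
Since $\lambda(\R)=0$, we deduce from (\ref{bulk}) that
\[
\mu(J)=\mu_w(J)+\sum_j\alpha_j\varsigma_j(J)-\lambda(I)\le ch^3 .
\]
Thus $|\lambda|(J)\le ch^3$, and the theorem is proved. $\square$

\section{The two-sided estimate}

In this section we prove Theorem~\ref{th1} and Corollary~\ref{co1}. The
first inequality in (\ref{main}) is trivial if $D+\rho>1$. Otherwise it
follows from Theorem~\ref{th2} and (\ref{triv}). For the second we put
$\varepsilon:=\Delta(\mu,\mu_w)+\rho$, and we may assume that
$\varepsilon$ is less than a small absolute constant.

\subsection{The functional equation at two points}
Let $t\in\{2,3\}$ and $z:=i(t-1/t)$, so that $F_{\mu_w}(z)=it$.
Integration by parts gives
$|G(z)-G_{\mu_w}(z)|\le\pi\varepsilon/\Im z$. Hence
\begin{equation}\label{Fit}
|F(z)-it|\le c\,\varepsilon .
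\end{equation}
We have $\Im Z_k\ge\Im z\ge1$, so $\eta(Z_k)\ge1/|Z_k|$. As $b_k\le s_k$,
(\ref{system}), (\ref{gk}) and (\ref{Rk}) imply that
$|Z_k-F|\le cs_k|Z_k|$. Since $s_k\le\sqrt\varepsilon$ is small, we get
$|Z_k|\le2|F|$, and then $|Z_k-F|\le cs_k$. In particular $F$ and the
$Z_k$ lie in the disc $|\omega-it|\le1$. Put
\begin{equation}\label{g}
g(\omega):=\frac a\omega+\sum_{k=1}^ng_k(\omega)
=\sum_{j=1}^4\frac{A_j}{\omega^j}+R(\omega).
\end{equation}
On this disc $|g_k'|\le cs_k$ and $|g'|\le c(1+D)$, by (\ref{Rk}). So the
second equation in (\ref{system}) gives $z/F-1=g(F)+O(\rho)$. Using
(\ref{Fit}) and $z/(it)-1=-t^{-2}$, we arrive at
\begin{equation}\label{git}
|g(it)+t^{-2}|\le c\,\varepsilon',\qquad
\varepsilon':=\varepsilon(1+D),\qquad t=2,3 .
\end{equation}

\subsection{Completion of the proof of Theorem~\ref{th1}}
Taking real parts in (\ref{git}), we find
\[
\sum_k\int\frac{t^2u^2}{t^2+u^2}\,\mu_k(du)=1+O(\varepsilon'),
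\qquad t=2,3 .
\]
The difference of the two integrands is
\[
\frac{5u^4}{(4+u^2)(9+u^2)}\ge\frac{\psi(u)^4}{10}.
\]
Hence $A_4\le c\varepsilon'$, and $|R(it)|\le cA_4\le c\varepsilon'$. Now
(\ref{g}) and (\ref{git}) give
\[
\Big|\frac{A_1}{it}+\frac{A_2-1}{(it)^2}+\frac{A_3}{(it)^3}\Big|
\le c\,\varepsilon',\qquad t=2,3 .
\]
The real part bounds $A_2-1$. The imaginary parts bound $A_1-A_3/4$ and
$A_1-A_3/9$, and therefore $A_1$ and $A_3$. Altogether
$D\le c\varepsilon(1+D)$, so that
$\min\{1,D\}\le2D/(1+D)\le c\varepsilon$. $\square$

\medskip
{\it Proof of Corollary~$\ref{co1}$}.
Write (\ref{Dstar}) as $D^*=|\Gamma|+H$, where $\Gamma$ is the first sum
and $H$ the second. By (\ref{norm}), $D^*\le2$. The identity
$\min\{u^2,u^4\}=\psi^4+u^2-\psi^2$ gives $H=A_4+(1-A_2)$, with both
terms nonnegative. The inequality $|u-\psi|\le u^2-\psi^2$ gives
$|a_{1k}|\le\sigma_k^2-a_{2k}$. Also $|A_3-\Gamma|\le A_4$ and
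$a_{2k}^2\le a_{4k}$. Consequently
\begin{equation}\label{compare}
\sum_k|a_{1k}|\le H,\qquad\tfrac12D^*\le D\le3D^*,\qquad
\rho\le\min\Big\{2H,\sum_k\sigma_k^4\Big\}.
\end{equation}
So (\ref{hb}) follows from (\ref{main}). For $2\le q\le4$ we have
$H\le L_q$. Moreover $|\Gamma|\le L_q$ if $q\le3$, and
$|\Gamma-\sum_k\int u^3\,d\mu_k|\le L_q$ if $q\ge3$. This proves
(\ref{be}). $\square$

\section{Weighted sums}

In this section we prove Theorems~\ref{th3} and \ref{th4}. The
distribution of $\theta$ is invariant under changes of sign of the
coordinates, and
\begin{equation}\label{sphere}
\E\,\theta_k^{2j}=\frac{(2j-1)!!}{n(n+2)\cdots(n+2j-2)},\qquad
j=1,2,\dots.
\end{equation}
Hence $\|\theta_k\|_q\le c\sqrt{q/n}$ for $q\ge2$, where $\|\cdot\|_q$ is
the norm of $L^q(\mathbb P)$.

\medskip
{\it Proof of Theorem~$\ref{th3}$}.
Let $m_{jk}:=\tau(X_k^j)$. By (\ref{be}) with $q=4$,
\[
\|\mu_\theta-\mu_w\|\le c\Big(\Big|\sum_km_{3k}\theta_k^3\Big|
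+\sum_km_{4k}\theta_k^4\Big).
\]
The same two sums occur in \cite{KS12}. Let $q\ge2$. Minkowski's
inequality gives $\|\sum_km_{4k}\theta_k^4\|_q\le cq^2\bar m_4/n$. Next
we apply Khinchin's inequality to the signs of the $\theta_k$, and then
Minkowski's inequality in $L^{q/2}$. As $m_{3k}^2\le m_{4k}$ and
$\bar m_4\ge1$, we get
\[
\Big\|\sum_km_{3k}\theta_k^3\Big\|_q
\le\sqrt q\,\Big(\sum_km_{3k}^2\|\theta_k\|_{3q}^6\Big)^{1/2}
\le\frac{cq^2\sqrt{\bar m_4}}n\le\frac{cq^2\bar m_4}n .
\]
By Markov's inequality, the probability that $\|\mu_\theta-\mu_w\|$
exceeds $cq^2\bar m_4/n$ is at most $e^{-q}$. It remains to take
$q=\max\{2,\log(1/\varepsilon)\}$. $\square$

\medskip
{\it Proof of Theorem~$\ref{th4}$}.
We apply (\ref{hb}) to the variables $\theta_kX_k$. Then
$\Gamma=\sum_kf(\theta_k)$ and $H=\sum_kf_1(\theta_k)$, where
\[
f(t):=\int_{|tu|\le1}(tu)^3\,\nu(du),\qquad
f_1(t):=\int\min\{(tu)^2,(tu)^4\}\,\nu(du).
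\]
Put $v:=n\theta_1^2$. By (\ref{sphere}), $\E v=1$, $\E v^2\le3$ and
$\E v^3\le15$. Clearly
\[
\min\{v,v^2\}\,\lambda_n\le nf_1(\theta_1)\le(v+v^2)\,\lambda_n .
\]
The inequality $\min\{y,y^2\}\ge y-\frac14$, with $y=v$ and with
$y=u^2$, shows that $\frac34\lambda_n\le\E H\le4\lambda_n$ and
$\lambda_n\ge3/(4n)$. The function $f$ is odd, and
$f(t)^2\le t^2f_1(t)$ by the Cauchy--Schwarz inequality. Hence
\[
\E\,\Gamma^2=n\,\E f(\theta_1)^2\le\frac{18\lambda_n}n\le24\lambda_n^2 .
\]
Since $\E\sum_k\theta_k^4\le3/n$, (\ref{mean}) follows from (\ref{hb}).
The criterion for the rate $1/n$ follows because $n\lambda_n$ increases
to $m_4$.

Now let $m_4<\infty$. Write
$\theta_k=\zeta_k(\zeta_1^2+\dots+\zeta_n^2)^{-1/2}$ with independent
standard normal $\zeta_k$. The classical limit theorems give
$\max_k|\theta_k|\to0$ and $n\sum_k\theta_k^4\to3$ in probability, and
$n\sum_k\theta_k^3\to\sqrt{15}\,\zeta$ in distribution. By dominated
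convergence,
\[
\chi:=\int u^4\min\big\{1,|u|\max_k|\theta_k|\big\}\,\nu(du)\to0
\]
in probability. For real $y$ and $1\le j\le4$, both $|\psi(y)^j-y^j|$ and
$|\psi(y)|^5$ are at most $y^4\min\{1,|y|\}$. Therefore
\[
|a_{jk}-m_j\theta_k^j|\le\chi\,\theta_k^4,\qquad b_k\le\chi\,\theta_k^4 .
\]
It follows that $n(D+\rho)$ is bounded in probability, and that
\[
n\ell,\quad n\alpha_1,\quad n\alpha_2,\quad
n\Big(\alpha_3-m_3\sum_k\theta_k^3\Big),\quad n\alpha_4-3(m_4-2)
\]
tend to zero in probability. By Theorem~\ref{th2},
\[
\Big\|n(\mu_\theta-\mu_w)-m_3\Big(n\sum_k\theta_k^3\Big)\varsigma_3
-3(m_4-2)\varsigma_4\Big\|\to0
\]
in probability. Both limit relations now follow from the definition of
$\varsigma_j$ and (\ref{vs}). $\square$

\section{Self-normalized sums}

In this section we prove Theorem~\ref{th5} and Corollary~\ref{co2}. Both
assertions of the theorem are trivial for $D+\rho>1$, so we assume that
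$D+\rho\le1$. The second assertion then follows from the first. It is
enough to show that
\begin{equation}\label{tail}
\mu_T((x,\infty))=\mu_w((x,\infty))
+\Big(A_1-\frac{A_3}6(x^2+2)\Big)p_w(x)+O\big(A_4+\rho+D^{3/2}\big)
\end{equation}
for $0\le x\le2$. Indeed, the case $x>2$ then follows by monotonicity.
Negative $x$ are covered by replacing each $X_k$ with $-X_k$, which
changes the signs of $T$, $A_1$ and $A_3$. Whether the endpoint $x$ is
included does not matter, since the approximating function is
continuous.

\subsection{Passage to sums of free variables}
Fix $x\in[0,2]$, and let $E$ be the support projection of $V$. Then
$X_k(1-E)=0$ for all $k$, so $Y=EYE$. Consequently
\[
V^{1/2}(T-xE)V^{1/2}=Y-xV,\qquad V^{-1/2}(Y-xV)V^{-1/2}=T-xE .
\]
Since $T=ETE$ and $x\ge0$, Lemma~\ref{inertia} gives
\begin{equation}\label{pencil}
\mu_T((x,\infty))=n_+(T-xE)=n_+(Y-xV).
\end{equation}

We shall use the elementary inequalities
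\begin{equation}\label{sqrt}
\frac{1+y}2-\frac{(y-1)^2}2\le\sqrt y\le\frac{1+y}2,\qquad y\ge0,
\end{equation}
which are customary in the classical theory, see for example
\cite{Sh99}. Put $\xi_k:=\psi(X_k)$ and $V_0:=(\sum_k\xi_k^2)^{1/2}$. As
$V_0^2\le V^2$ and the square root is operator monotone, $V_0\le V$. The
variables $W_k:=\xi_k^2-a_{2k}$ are free and centered, and they satisfy
$W_k^2\le2\xi_k^4+2a_{4k}$ and $\tau(W_k^2)\le a_{4k}$. We have
$V_0^2-1=A_2-1+\sum_kW_k$. By Lemma~\ref{square},
\[
\frac12(V_0^2-1)^2\le(A_2-1)^2+\Big(\sum_kW_k\Big)^2
\le8\sum_k\xi_k^4+\beta,
\]
where $\beta:=(A_2-1)^2+20A_4$. Applying the left inequality in
(\ref{sqrt}) to $V_0^2$ and the right one to $V^2$, we obtain
\begin{equation}\label{sandwich}
\frac12-\beta+\sum_k\Big(\frac12\xi_k^2-8\xi_k^4\Big)\le V
\le\frac12+\frac12\sum_kX_k^2 .
\end{equation}
Define
\begin{align*}
f_-(u)&:=u-\frac x2u^2,&a^-&:=\frac x2,\\
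f_+(u)&:=u-\frac x2\psi(u)^2+8x\psi(u)^4,&a^+&:=\frac x2+x\beta .
\end{align*}
Then (\ref{sandwich}) gives
\[
a^-+\sum_kf_-(X_k)-x\le Y-xV\le a^++\sum_kf_+(X_k)-x .
\]
Let $\mu^\pm$ be the distribution of $a^\pm+\sum_kf_\pm(X_k)$. By
(\ref{pencil}) and Lemma~\ref{inertia},
\begin{equation}\label{between}
\mu^-((x,\infty))\le\mu_T((x,\infty))\le\mu^+((x,\infty)).
\end{equation}

\subsection{Completion of the proof of Theorem~\ref{th5}}
The variables $f_\pm(X_k)$ are free, so Theorem~\ref{th2} applies to
$\mu^\pm$. We mark the corresponding quantities by $\pm$. For all real
$u$,
\[
\psi(f_\pm(u))=\psi(u)-\frac x2\psi(u)^2+O\big(\psi(u)^4\big).
\]
Indeed, for $|u|\le1/10$ we have $|f_\pm(u)|\le1$, and for $|u|>1/10$ the
remainder absorbs all the other terms. Taking powers and integrating, we
find that $s_k^\pm\le cs_k$ and
\begin{align*}
A_1^\pm&=A_1-\frac x2(A_2-1)+O(A_4+D^2),&A_2^\pm&=A_2-xA_3+O(A_4),\\
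A_3^\pm&=A_3+O(A_4),&A_4^\pm&=O(A_4).
\end{align*}
Thus $D^\pm\le cD$ and $\rho^\pm\le c\rho$. By (\ref{triv}),
$\ell^\pm\le c(A_4+\rho)$. Theorem~\ref{th2} and (\ref{vs}) now show
that, up to an error $O(A_4+\rho+D^{3/2})$, the difference
$\mu^\pm((x,\infty))-\mu_w((x,\infty))$ equals
\[
\Big(A_1-\frac x2(A_2-1)+\frac x2(A_2-1-xA_3)+\frac{x^2-1}3A_3\Big)p_w(x)
=\Big(A_1-\frac{A_3}6(x^2+2)\Big)p_w(x).
\]
Together with (\ref{between}) this proves (\ref{tail}). $\square$

\medskip
{\it Proof of Corollary~$\ref{co2}$}.
Part (i) follows from Theorem~\ref{th5}, (\ref{compare}) and the bounds
for $D^*$ at the end of Section~5.

For (ii) we apply (\ref{self}) to the variables $X_k/\sqrt n$. By
dominated convergence, $H=\lambda_n=o(n^{-1/2})$ and
$\sqrt n\,A_3\to m_3$. By (\ref{compare}), the quantities $A_1$, $A_4$
and $\rho$ are $o(n^{-1/2})$, and $D=O(n^{-1/2})$. This gives the
expansion. The maximum of $(x^2+2)p_w(x)$ is $2\sqrt2/\pi$, attained at
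$x^2=2$.

For (iii) put $L(t):=\int_{|u|\le t}u^2\,\nu(du)$. Slow variation
implies that
\[
t\int_{|u|>t}|u|\,\nu(du)+\frac1t\int_{|u|\le t}|u|^3\,\nu(du)=o(L(t)),
\qquad t\to\infty,
\]
and that there are $B_n\to\infty$ with $nL(B_n)/B_n^2\to1$, see
\cite[VIII.9 and XVII.5]{Fe71}. For the variables $X_k/B_n$ we then have
$n|a_{1k}|\to0$, $na_{2k}\to1$ and $n\int|\psi|^3\,d\mu_k\to0$. Hence
$D+\rho\to0$, and Theorem~\ref{th5} applies. $\square$

\end{document}
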